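# Dilworth's theorem and distributive lattices of all dimensions in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kocsis proved that a one-dimensional bounded distributive lattice definable in an o-minimal field embeds definably in a definable Heyting algebra. We prove this in every dimension, with a target that is a definably complete bi-Heyting algebra of the same dimension. We also give a normal form for all definable distributive lattices. The main tool is an exact definable Dilworth theorem: in any o-minimal structure, a definable poset of width $w$ is a union of $w$ definable chains. This answers a question of Kocsis. Over a field, we show further that a definable poset with no infinite definable antichain has finite width.

## 1. Introduction

Throughout, $M$ is an o-minimal expansion of a dense linear order without endpoints. We call $M$ an *o-minimal field* if it expands a real closed field. "Definable" allows parameters.

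The *width* of a poset is the supremum of the sizes of its antichains. The *breadth* $\operatorname{br}L$ of a distributive lattice is the supremum of the $k$ such that the Boolean lattice $2^k$ is isomorphic to a sublattice of $L$. Our lattices have at least two elements and need not be bounded. A lattice is *bi-Heyting* if it and its order dual are Heyting algebras. It is *definably complete* if every definable subset has a supremum and an infimum.

### Previous results

Dilworth [3] proved that a poset of finite width $w$ is a union of $w$ chains, and used this to embed distributive lattices in products of chains. Schmerl [9] showed that a distributive lattice is finite-dimensional in the order-theoretic sense exactly when its theory lacks the independence property. These statements do not provide definable chains or embeddings. Borel analogues of Dilworth's theorem are due to Harrington, Marker and Shelah [5], to Kada (see [2]), and to Carroy, Miller and Vidnyánszky [2].

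In the o-minimal setting, Ramakrishnan [7] described definable linear orders, and Ramakrishnan and Steinhorn [8] proved that definable partial orders have definable linear extensions.

The strongest results I know on o-minimal distributive lattices are those of Kocsis [6]. For bounded distributive lattices **of dimension one** in an o-minimal field, he proves:

- a classification by finite gluing data over a definable chain [6, Theorem 2.40];
- a definable embedding in a definable Heyting algebra [6, Theorem 3.26].

The second proof writes the lattice as a finite union of chains, which is already impossible for $[0,1]^2$. He asks whether every definable poset of finite width is a union of finitely many definable chains.

### New results

**Theorem A.** Let $L$ be a distributive lattice definable in an o-minimal structure. Then $b=\operatorname{br}L$ is finite. There are definable congruences $\theta_1,\dots,\theta_b$ such that each $L/\theta_i$ is a chain and $L\to\prod_i L/\theta_i$ is injective. No lattice embedding of $L$ in a product of fewer chains exists, definable or not.

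Adjoining missing endpoints to the chains embeds $L$ in an interpretable Heyting algebra, with no assumption on $M$. Over a field we obtain more.

**Theorem B.** Let $L$ be a distributive lattice definable in an o-minimal field. There is a definable lattice embedding of $L$ in a definable, definably complete bi-Heyting algebra $H$ such that:

1. $\dim H=\dim L$ and $\operatorname{br}H=\operatorname{br}L$.
2. The embedding preserves all bounds, Heyting implications and dual implications that exist in $L$.
3. There is a definable subposet $J\subseteq H$ of width $\operatorname{br}L$ such that $z\mapsto\{j\in J:j\le z\}$ is an isomorphism from $H$ onto the lattice of all definable downsets of $J$.

Neither the dimension nor the breadth of $H$ could be smaller.

**Theorem C.** Let $M$ be an o-minimal field, and let $K=[0,1]^{n+2}$ with the lexicographic order. Every definable distributive lattice of dimension $n$ and breadth $b$ is definably isomorphic to
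$$\{x\in C_1\times\dots\times C_b:\ x_j\le f_{ij}(x_i)\text{ for all }i,j\}$$
for some definable $C_i\subseteq K$ and definable nondecreasing maps $f_{ij}:C_i\to K$. Conversely, every such set is a sublattice of $K^b$.

In dimension one, Kocsis's classification is more explicit than Theorem C. Example 8.3 shows that finite combinatorial data no longer suffice in dimension two.

These results rest on the following answer to Kocsis's question, which gives the optimal number of chains.

**Theorem D.** In any o-minimal structure, a definable poset of finite width $w$ has a partition into $w$ chains, definable over the same parameters as the poset.

**Theorem E.** In an o-minimal field, a definable poset either contains an infinite definable antichain or is a union of finitely many definable chains.

To prove Theorem D we start with an arbitrary, possibly undefinable, chain partition. From it we build $w$ increasing families of sets whose *unordered* list is definable (Section 4). A lemma on finite groups (Section 3) then relabels the list definably so that each entry increases.

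## 2. Preliminaries

We use the following standard facts from [4]: cell decomposition, uniform finiteness, definability of fibre dimension, the fibre dimension formula, invariance of dimension under closure, and finiteness of the VC dimension of a definable family. In o-minimal fields we also use definable choice and elimination of imaginaries.

Since Theorem D introduces no parameters, it suffices to prove it in an elementary extension. So **in Sections 2–4 we assume that $M$ is sufficiently saturated**. Parameter sets $A\subseteq M^{\mathrm{eq}}$ are small. A map to an abstract finite set is $A$-definable if all its fibres are.

**Lemma 2.1.** Colour the pairs $s<t$ in an open interval $I\subseteq M$ definably with finitely many colours. Then all pairs in some open subinterval have the same colour.

*Proof.* A cell decomposition compatible with the colour classes contains a monochromatic cell $\{(s,t):s\in I',\ s<t<h(s)\}$, where $I'$ is an open interval and $h$ is continuous or $+\infty$. Choose $(s_0,t_0)$ in this cell. A small interval around $s_0$ on which $s<t_0<h(s)$ works. ∎

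The next lemma is essentially due to Ramakrishnan and Steinhorn [8].

**Lemma 2.2.** For each $m$ there is a strict linear order $\lhd$ on the definable subsets of $M^m$ that extends proper inclusion and is $A$-definable on every $A$-definable family.

*Proof.* For $m=0$, put $\varnothing\lhd M^0$. For $X,Y\subseteq M\times M^m$, with fibres $X_s,Y_s$ over $s\in M$, put
$$X\lhd Y\iff \exists s\,\bigl(X_s\lhd Y_s\ \text{ and }\ \forall t<s\ \ X_t\unlhd Y_t\bigr).$$
This relation is irreflexive, is definable in families, and extends proper inclusion. For transitivity, take the smaller of the two witnesses.

If $X\ne Y$, the definable sets $\{s:X_s\lhd Y_s\}$ and $\{s:Y_s\lhd X_s\}$ are disjoint and not both empty. By o-minimality, one of them has an element below all elements of the other. So $X$ and $Y$ are comparable. ∎

Comparing equivalence classes by $\lhd$ gives a definable linear order on any interpretable set. Comparing principal downsets gives a definable linear extension of any definable poset.

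**Lemma 2.3.**

(a) Every infinite interpretable set $Y$ admits a definable injection from an open interval.

(b) Let $X$ be definable with $\dim X\le n$. A definable map $f$ from $X$ to an interpretable set has only finitely many fibres of dimension $n$.

*Proof.* (a) Write $Y=f(X)$ with $X\subseteq M^m$, and induct on $m$. If some $f(X_s)$ is infinite, apply the induction hypothesis to it.

Otherwise the sizes of the sets $f(X_s)$ are bounded, by saturation. Enumerating these sets in a definable linear order on $Y$ gives finitely many definable partial maps $M\to Y$ whose images cover $Y$. One of them, $h$, has infinite image.

A locally constant definable map on an interval is constant. So the set of points where $h$ is not locally constant is infinite, and contains an interval. By Lemma 2.1, $h$ is constant or injective on a subinterval of it. It cannot be constant there.

(b) Otherwise (a) gives a definable injection $\gamma$ from an interval into the set of points with $n$-dimensional fibre. Then $\{(s,x):f(x)=\gamma(s)\}$ has dimension $n+1$ and projects injectively into $X$, a contradiction. ∎

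## 3. A relabelling lemma

Let $G$ be a finite group and $(\Gamma,\prec)$ a linear order. A *system* on $\Gamma$ assigns a nonempty set $\Pi(s,t)\subseteq G$ to each pair $s\prec t$, so that
$$\Pi(s,t)\,\Pi(t,u)\subseteq\Pi(s,u)\qquad(s\prec t\prec u).$$
A *solution* is a map $g:\Gamma\to G$ with $g(s)^{-1}g(t)\in\Pi(s,t)$ for all $s\prec t$.

**Proposition 3.1.** Every $A$-definable system on an $A$-definable linear order $(\Gamma,\prec)$, with $\Gamma\subseteq M^m$, has an $A$-definable solution.

*Proof.* We begin with three observations.

(i) *Finite orders.* On $s_1\prec\dots\prec s_k$, choose $\pi_i\in\Pi(s_i,s_{i+1})$. Then $g(s_i)=\pi_1\cdots\pi_{i-1}$ is a solution.

(ii) *Change of labels.* For any $h:\Gamma\to G$, the sets $\Pi^h(s,t)=h(s)\Pi(s,t)h(t)^{-1}$ form a system. If $g$ solves $\Pi^h$, then $s\mapsto g(s)h(s)$ solves $\Pi$. If $h$ solves $\Pi$ on a subset, then $1\in\Pi^h(s,t)$ for all $s\prec t$ in that subset.

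(iii) *Quotients.* Let $E$ be an equivalence relation with convex classes, such that $1\in\Pi(s,t)$ whenever $s\prec t$ are equivalent. For classes $S\prec T$, put
$$\Pi_E(S,T)=\bigcap_{s\in S,\ t\in T}\Pi(s,t).$$
If $s\preceq s'$ in $S$ and $t'\preceq t$ in $T$, then $\Pi(s',t')\subseteq\Pi(s,t)$. We are therefore intersecting a downward directed family of nonempty finite sets, and the intersection is nonempty. So $\Pi_E$ is a system on $\Gamma/E$. Any solution of it pulls back to a solution of $\Pi$.

Now induct on $n=\dim\Gamma$, for all $A$ simultaneously. Every element of a finite $A$-definable linear order is $A$-definable, so (i) settles $n=0$. Let $n>0$.

**Step 1: a first quotient.** As in [7], put $sEt$ if the closed $\prec$-interval between $s$ and $t$ has dimension less than $n$. This is an $A$-definable equivalence relation with convex classes.

Each class $S$ has dimension less than $n$. To see this, fix $s_0\in S$ and let $S^+=\{s\in S:s\succeq s_0\}$. The set $\{(s,t)\in (S^+)^2:s\preceq t\}$ has a fibre of dimension less than $n$ over each $t$. This set and its transpose cover $(S^+)^2$. Hence $2\dim S^+\le\dim S^++n-1$, so $\dim S^+<n$. The part of $S$ below $s_0$ is treated in the same way.

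By induction, each class has a solution definable over $A$ together with the corresponding element of $Q=\Gamma/E$. That given formulas define a solution on the class $q$ is an $A$-definable condition on $q$. By saturation, finitely many choices of formulas suffice for all classes. Using the first choice that works, we obtain an $A$-definable map $h:\Gamma\to G$ that solves $\Pi$ on each class.

By (ii) and (iii), it remains to solve the $A$-definable system $\Sigma=(\Pi^h)_E$ on $Q$.

A definable convex subset of $Q$ with at least two points has an $n$-dimensional preimage in $\Gamma$. Lemma 2.3(b) therefore gives:

$(*)$ In a definable family of pairwise disjoint convex subsets of $Q$, only finitely many members have more than one point.

**Step 2: a second, finite quotient.** Put $q\approx q'$ if $1\in\Sigma(u,v)$ for all $u\prec v$ in the closed interval between $q$ and $q'$. The product condition makes $\approx$ an $A$-definable equivalence relation with convex classes. By (iii) and (i), it suffices to show that it has finitely many classes.

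Suppose not. By $(*)$, the set $Z$ of points that form singleton classes is infinite. Lemma 2.3(a) gives a definable injection $\gamma:I\to Z$ from an open interval. By Lemma 2.1 we may shrink $I$ so that $\gamma$ is strictly monotone and $\Sigma$ has a constant value $B$ on pairs from $\gamma(I)$. We treat increasing $\gamma$; the other case is symmetric. The set $B$ is a nonempty subset of a finite group with $BB\subseteq B$. Hence $1\in B$.

For $s\in I$, let
$$Q_s=\{q\in Q:\gamma(s')\prec q\prec\gamma(s'')\text{ whenever }s'<s<s''\text{ in }I\}.$$
These sets are convex and pairwise disjoint, and $\gamma(s)\in Q_s$. By $(*)$, there are $a<a'$ in $I$ with $Q_s=\{\gamma(s)\}$ for all $s\in[a,a']$.

Let $\gamma(a)\preceq q\preceq\gamma(a')$, and put $s=\sup\{t\in[a,a']:\gamma(t)\preceq q\}$. Then $q\in Q_s$, so $q=\gamma(s)$. Thus the whole interval from $\gamma(a)$ to $\gamma(a')$ lies in $\gamma(I)$. Since $1\in B$, we get $\gamma(a)\approx\gamma(a')$. This contradicts $\gamma(a)\in Z$. ∎

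## 4. Proof of Theorem D

Let $(P,\sqsubseteq)$ be $A$-definable of width $w\ge1$. Write ${\downarrow}X$ for the downset generated by $X$.

**Reduction.** It suffices to treat the case where every element lies in an antichain of size $w$. Indeed, let $P'$ be the union of all such antichains, an $A$-definable set. Suppose $P'$ is partitioned into $w$ $A$-definable chains. Any one of them meets every antichain of size $w$. Removing it from $P$ leaves a poset of width $w-1$, and we finish by induction on $w$.

So assume $P=P'$. Let $\mathcal A$ be the set of antichains of size $w$. By the classical theorem of Dilworth [3], which holds for infinite posets of finite width, fix a partition
$$P=D_1\cup\dots\cup D_w$$
into chains. **These chains need not be definable.** For $\alpha\in\mathcal A$, let $\alpha(i)$ be the unique element of $\alpha\cap D_i$. We use two elementary facts.

- For $x\in D_i$, we have $x\in{\downarrow}\alpha$ if and only if $x\sqsubseteq\alpha(i)$. This holds because $\alpha(i)\sqsubset x\sqsubseteq\alpha(j)$ is impossible.
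- $\mathcal A$ is closed under coordinatewise minimum and maximum. For example, suppose $\min(\alpha(i),\alpha'(i))\sqsubseteq\min(\alpha(j),\alpha'(j))$, and the left side is $\alpha(i)$. Then $\alpha(i)\sqsubseteq\alpha(j)$, so $i=j$. The case of the maximum is dual.

For a nonempty finite $S\subseteq P$, put $\mathcal A_S=\{\alpha\in\mathcal A:S\subseteq{\downarrow}\alpha\}$. By the two facts, $\mathcal A_S$ is nonempty and closed under coordinatewise minimum. It depends only on the maximal elements of $S$, of which there are at most $w$.

The sets
$$\beta(x)=\bigcap_{\alpha\in\mathcal A_{\{x\}}}{\downarrow}\alpha\qquad(x\in P)$$
form an $A$-definable family. Compare them by $\lhd$, and break ties by the lexicographic order of the ambient space. This gives an $A$-definable linear order $\prec$ on $P$ with
$$\beta(x)\subsetneq\beta(y)\ \Longrightarrow\ x\prec y.\tag{1}$$
For $1\le i\le w$, define
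$$u_i(x)=\bigcup_S\ \bigcap_{\alpha\in\mathcal A_S}{\downarrow}\alpha(i),$$
where $S$ ranges over the nonempty finite subsets of $\{y:y\preceq x\}$. Clearly
$$x\prec y\ \Longrightarrow\ u_i(x)\subseteq u_i(y).\tag{2}$$

**Claim 1.** If $x\in D_i$, then $u_i(x)={\downarrow}x$.

*Proof.* Taking $S=\{x\}$ gives ${\downarrow}x\subseteq u_i(x)$.

For the converse, we first show that each $y\preceq x$ has some $\alpha_y\in\mathcal A_{\{y\}}$ with $\alpha_y(i)\sqsubseteq x$. Otherwise $x\sqsubset\alpha(i)$ for all $\alpha\in\mathcal A_{\{y\}}$. Then $\mathcal A_{\{y\}}\subseteq\mathcal A_{\{x\}}$, so $\beta(x)\subseteq\beta(y)$. Moreover, a member of $\mathcal A$ containing $x$ lies in $\mathcal A_{\{x\}}\setminus\mathcal A_{\{y\}}$, so $y\in\beta(y)\setminus\beta(x)$. Now (1) gives $x\prec y$, a contradiction.

Given $S$, the coordinatewise maximum of the $\alpha_y$, for $y\in S$, lies in $\mathcal A_S$ and has $i$th coordinate $\sqsubseteq x$. Hence $u_i(x)\subseteq{\downarrow}x$. ∎

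**Claim 2.** There are $A$-definable families $v_1(x),\dots,v_w(x)$ of subsets of $P$ such that, for each $x$, this list is a permutation of $u_1(x),\dots,u_w(x)$.

*Proof.* For every finite $F\subseteq P$ we have
$$\#\{i:F\subseteq u_i(x)\}=\max_S\ \min_{\alpha\in\mathcal A_S}\ \#\{a\in\alpha:F\subseteq{\downarrow}a\},\tag{3}$$
with $S$ ranging as before. To see this, let $I(\alpha)=\{i:F\subseteq{\downarrow}\alpha(i)\}$. The map $I$ sends coordinatewise minima to intersections. So the minimum in (3) is the size of $I_S=\bigcap_{\alpha\in\mathcal A_S}I(\alpha)$. The sets $I_S$ increase with $S$. Because $F$ is finite and the union defining $u_i(x)$ is directed, $\bigcup_S I_S=\{i:F\subseteq u_i(x)\}$. This proves (3).

In (3) we may restrict to $|S|\le w$. The right side does not mention the $D_i$. Thus, for each fixed $k$, it is an $A$-definable function of $x$ and $z=(z_1,\dots,z_k)$, where $F=\{z_1,\dots,z_k\}$.

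For $T\subseteq\{1,\dots,k\}$, say that $(z,T)$ *selects* $i$ at $x$ if $\{l:z_l\in u_i(x)\}=T$. By inclusion–exclusion, the number $N(x,z,T)$ of selected indices is $A$-definable. Appending a point $y$ to $z$ shows the same for the number $N'(x,z,T,y)$ of selected indices with $y\in u_i(x)$.

Now take $k=w$. Call $(z,T)$ *isolating* at $x$ if $N>0$ and $N'\in\{0,N\}$ for every $y$. This is an $A$-definable condition. It says that all selected indices give the same set $u_i(x)$. That set is $\{y:N'=N\}$, and its multiplicity in the list is $N$.

Every $u_i(x)$ arises from an isolating pair. Choose $z_l\in u_i(x)\mathbin\triangle u_l(x)$ whenever this set is nonempty, choose the other $z_l$ arbitrarily, and let $T=\{l:z_l\in u_i(x)\}$.

So the sets in the list form an $A$-definable family, uniformly in $x$, and their multiplicities are $A$-definable. Listing them with multiplicity in $\lhd$-order gives $v_1(x),\dots,v_w(x)$. ∎

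For $x\prec y$, define a subset of the symmetric group by
$$\Pi(x,y)=\{\pi\in\operatorname{Sym}(w):v_{\pi(k)}(x)\subseteq v_k(y)\text{ for all }k\}.$$
It is nonempty by (2) and Claim 2. If $\pi\in\Pi(x,y)$ and $\rho\in\Pi(y,z)$, then
$$v_{\pi\rho(k)}(x)\subseteq v_{\rho(k)}(y)\subseteq v_k(z).$$
Thus $\Pi$ is an $A$-definable system. Let $g$ be an $A$-definable solution, given by Proposition 3.1, and put $V_j(x)=v_{g(x)^{-1}(j)}(x)$. Taking $\pi=g(x)^{-1}g(y)$ and $k=g(y)^{-1}(j)$ shows that
$$x\prec y\ \Longrightarrow\ V_j(x)\subseteq V_j(y).$$

Colour $x$ by the least $j$ with $V_j(x)={\downarrow}x$. Such a $j$ exists by Claim 1, and the colouring is $A$-definable. If $x\prec y$ have the same colour, then ${\downarrow}x\subseteq{\downarrow}y$, so $x\sqsubseteq y$. The $w$ colour classes are the required chains. ∎

## 5. Proof of Theorem A

Prime filters are understood to be nonempty and proper. The following lemma is classical.

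**Lemma 5.1.** Let $L$ be a distributive lattice.

(a) If $L$ has $k$ pairwise incomparable prime filters, then $\operatorname{br}L\ge k$.

(b) If $L$ embeds in a product of $k$ chains, then $\operatorname{br}L\le k$.

*Proof.* (a) We may assume $k\ge2$. Let the filters be $F_1,\dots,F_k$. Choose $a_{ij}\in F_i\setminus F_j$ for $i\ne j$, and put $a_i=\bigwedge_{j\ne i}a_{ij}$. Then $a_i\in F_j$ exactly when $i=j$. The element $e=\bigvee_{i\ne j}(a_i\wedge a_j)$ lies in none of the filters. By distributivity, $S\mapsto e\vee\bigvee_{i\in S}a_i$ is a lattice homomorphism from $2^k$. It is injective, since the image of $S$ lies in $F_i$ exactly when $i\in S$.

(b) Consider a sublattice $2^l$ with least element $e$. Each of its atoms exceeds $e$ in some coordinate. Two atoms cannot do so in the same coordinate, since their meet is $e$. Hence $l\le k$. ∎

Let $L$ be definable. The atoms of any sublattice $2^k$ are shattered by the definable family of principal downsets of $L$. This family has finite VC dimension, so $b=\operatorname{br}L$ is finite (compare [9]).

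Let $T$ be the definable set of pairs $(c,d)$ such that $c<d$ in $L$ and $[c,d]$ is a chain. For $t=(c,d)\in T$, the map $z\mapsto(z\vee c)\wedge d$ is a lattice homomorphism onto this chain. Hence
$$F_t=\{z\in L:(z\vee c)\wedge d=d\}$$
is a prime filter. These filters take the place of join-irreducible elements, which need not exist.

**Lemma 5.2.** If $x\not\le y$, then some $F_t$ contains $x$ but not $y$.

*Proof.* Among the intervals $[c,d]\subseteq[x\wedge y,x]$ with $c<d$, choose one of least breadth. Suppose it contains incomparable elements $u,v$. By distributivity,
$$[u\wedge v,u\vee v]\cong[u\wedge v,u]\times[u\wedge v,v].$$
Both factors have at least two elements. So $\operatorname{br}[c,d]\ge\operatorname{br}[u\wedge v,u]+1$, contradicting minimality.

Thus $t=(c,d)\in T$. Since $x\ge d$, we have $x\in F_t$. Since $y\wedge d\le y\wedge x\le c$, we have $(y\vee c)\wedge d=c$, so $y\notin F_t$. ∎

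Order $T$ by putting $t\sqsubset t'$ if $F_t\subsetneq F_{t'}$, or if $F_t=F_{t'}$ and $t$ precedes $t'$ lexicographically. By Lemma 5.1(a), this definable poset has width at most $b$. Theorem D partitions it into definable chains $T_1,\dots,T_b$, where we allow empty parts.

The map $x\mapsto\{t\in T_i:x\in F_t\}$ is a lattice homomorphism from $L$ to the chain of final segments of $T_i$. Its kernel $\theta_i$ is definable. By Lemma 5.2, the intersection of the $\theta_i$ is equality. Lemma 5.1(b) shows that fewer than $b$ chains cannot suffice. ∎

## 6. Proofs of Theorems B and C

Let $M$ be an o-minimal field. We use the following result.

**Ramakrishnan's theorem** [7]. In an o-minimal field, every definable linear order of dimension at most $n$ embeds definably in $M^{n+1}$ with the lexicographic order.

Let $n=\dim L$ and $b=\operatorname{br}L$, and let $K=[0,1]^{n+2}$, ordered lexicographically.

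The chain $K$ is definably complete. Indeed, given a nonempty definable subset, let $a$ be the supremum of its first coordinates. If $a$ is not attained, the supremum of the set is $(a,0,\dots,0)$. If it is attained, apply induction to the fibre over $a$. Infima are dual.

By elimination of imaginaries, the chains $L/\theta_i$ are definable, and they have dimension at most $n$. By Ramakrishnan's theorem and a definable order isomorphism $M\cong(0,1)$, we may therefore assume that $L$ is a sublattice of $K^b$ whose projections $C_1,\dots,C_b$ satisfy
$$C_i\subseteq(0,1)^{n+1}\times\{\tfrac12\}.$$
For $c=(c',\tfrac12)\in C_i$, put $c^-=(c',0)$ and $c^+=(c',1)$. The extra coordinate ensures that
$$(c^-,c^+)\cap C_i=\{c\}.\tag{4}$$

### Proof of Theorem C

For $t\in C_i$, let
$$f_{ij}(t)=\sup\{y_j:y\in L,\ y_i\le t\}.$$
These maps are definable and nondecreasing, and every $x\in L$ satisfies $x_j\le f_{ij}(x_i)$.

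Suppose $x\in\prod_i C_i$ satisfies all these inequalities. For each $i,j$ there is $y^{ij}\in L$ with $y^{ij}_i\le x_i$ and $y^{ij}_j\ge x_j$. Otherwise (4) would give $f_{ij}(x_i)\le x_j^-<x_j$.

The element $\bigwedge_i y^{ij}$ is at most $x$, and its $j$th coordinate is $x_j$. Hence
$$x=\bigvee_j\bigwedge_i y^{ij}\in L.$$
This last step is the lattice case of the Baker–Pixley argument [1].

For the converse, the solution set of $x_j\le f_{ij}(x_i)$ is closed under coordinatewise minimum and maximum whenever $f_{ij}$ is nondecreasing. ∎

### Proof of Theorem B

Give $K$ its *order* topology and $K^b$ the product topology. Let $H$ be the closure of $L$ in $K^b$. It is definable. It is a sublattice, because minimum and maximum are continuous. Lemma 5.1(b) and $L\subseteq H$ give $\operatorname{br}H=b$. From the definition of closure we also have:

$(**)$ If an open interval of $K$ misses $C_i$, then no element of $H$ has its $i$th coordinate in that interval.

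**Dimension.** Suppose the $k$th scalar coordinate $a_k$ of $a\in K$ lies in $(0,1)$. For small $\varepsilon>0$, the points of $K$ that agree with $a$ before position $k$ and have $k$th coordinate within $\varepsilon$ of $a_k$ form an order neighbourhood of $a$. So the $k$th coordinate function $K\to M$ is continuous at $a$.

Regard $z\in H$ as a tuple of $b(n+2)$ scalars. Let $S$ be the set of positions where its entry lies in $(0,1)$, and let $p_S$ be the projection to those positions. By the continuity just noted, $p_S(z)$ lies in the Euclidean closure of $p_S(L)$. This closure has dimension at most $n$. All other entries of $z$ are $0$ or $1$. There are finitely many choices of $S$, so $\dim H\le n$. Since $L\subseteq H$, equality holds. This proves part 1.

**Completeness.** Let $X\subseteq H$ be nonempty and definable, with coordinatewise supremum $s\in K^b$. Take convex neighbourhoods $U_i$ of the $s_i$, and choose $x^i\in X$ with $x^i_i\in U_i$. Then $\bigvee_i x^i\in H\cap\prod_i U_i$. Since $H$ is closed, $s\in H$. The same holds for infima. In particular $H$ is bounded, so it is definably complete.

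**Implications.** For $a,a'\in H$, consider the nonempty definable set
$$O=\{z\in H:a\wedge z\le a'\}=\{z\in H:z_i\le a'_i\text{ whenever }a_i>a'_i\}.$$
The second description shows that $O$ contains its supremum. So $H$ is a Heyting algebra.

Suppose $a,a'\in L$ and the implication $r=(a\Rightarrow a')$ exists in $L$. By (4) and $(**)$, the condition $z_i\le a'_i$ is equivalent on $H$ to $z_i<(a'_i)^+$. So $O$ is open in $H$, and $O\cap L$ is dense in $O$. The closed set $\{z:z\le r\}$ contains $O\cap L$, hence contains $O$. Since $r\in O$, it is also the implication in $H$.

The dual arguments show that $H$ is bi-Heyting and that dual implications are preserved. A bound of $L$ is a bound of its closure. This proves part 2.

**Representation by downsets.** Define
$$J=\bigl\{j\in H:\ j\not\le\sup\{y\in H:j\not\le y\}\bigr\}.$$
This set is definable. If $j\in J$ and $X\subseteq H$ is definable, then
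$$j\le\sup X\ \Longrightarrow\ j\le x\text{ for some }x\in X.\tag{5}$$

We show that if $z\not\le z'$ in $H$, then some $j\in J$ has $j\le z$ and $j\not\le z'$. Choose $i$ with $z'_i<z_i$.

- If $(z'_i,z_i)$ misses $C_i$, put $d'=z'_i$ and $d=z_i$.
- Otherwise choose $c\in C_i\cap(z'_i,z_i)$, and put $d'=c$ and $d=c^+$.

In either case $(d',d)$ misses $C_i$. By $(**)$, every $y\in H$ has $y_i\le d'$ or $y_i\ge d$. In particular $z'_i\le d'$ and $z_i\ge d$.

Let $j=\inf\{y\in H:y_i\ge d\}$. Then $j_i\ge d$, and
$$\{y\in H:j\not\le y\}=\{y\in H:y_i\le d'\}.$$
This set contains $z'$ and contains its own supremum, but does not contain $z$. So $j\in J$ is as required.

Thus $z\mapsto\{j\in J:j\le z\}$ is an order embedding of $H$ into the definable downsets of $J$. It is onto, since by (5) a definable downset $D$ is the image of $\sup D$. Hence it is a lattice isomorphism.

By (5), each $j\in J$ generates a prime filter. So $J$ has width $w\le b$, by Lemma 5.1(a). Partitioning $J$ into $w$ chains embeds its lattice of downsets in a product of $w$ chains. Lemma 5.1(b) then gives $b\le w$. This proves part 3. ∎

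## 7. Proof of Theorem E

We use a local-to-global principle.

**Lemma 7.1.** Let $\gamma$ be a definable map from $[a,a']\subseteq M$, where $a<a'$, to a definable poset. Suppose that for each $s$ and all $t$ sufficiently close to $s$, we have $\gamma(t)\sqsubset\gamma(s)$ if $t<s$, and $\gamma(s)\sqsubset\gamma(t)$ if $t>s$. Then $\gamma(a)\sqsubset\gamma(a')$.

*Proof.* Let $c=\sup\{t:\gamma(a)\sqsubset\gamma(t)\}$, so that $c>a$. The hypothesis to the left of $c$ gives $\gamma(a)\sqsubset\gamma(c)$. The hypothesis to the right of $c$ then forces $c=a'$. ∎

Let $(P,\sqsubseteq)$ be definable in an o-minimal field, with no infinite definable antichain. By Theorem D, it suffices to show that $P$ has finite width. Uniform finiteness bounds the sizes of the antichains in each definable family. So the hypothesis passes to elementary extensions, and we may assume that $M$ is sufficiently saturated.

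Induct on $n=\dim P$, the case $n=0$ being trivial. A finite union of posets of finite width has finite width. We may therefore work on each piece of a finite definable partition, and discard pieces of dimension less than $n$.

By Lemma 2.2 and Ramakrishnan's theorem, we may assume that $P\subseteq M^{n+1}$ and that the lexicographic order extends $\sqsubseteq$. The standard coordinate projection of a cell onto an open cell preserves the lexicographic order. So we may assume that $P$ is an open cell in $M^n$ and that
$$x\sqsubseteq y\ \Longrightarrow\ x_1\le y_1.\tag{6}$$

**Almost every direction is increasing.** Let $V=\{v\in M^n:v_1>0\}$. Call $\varepsilon>0$ *good* for $(z,v)\in P\times V$ if $t\mapsto z+tv$ maps $(-\varepsilon,\varepsilon)$ into $P$ and is strictly $\sqsubseteq$-increasing there.

Fix $v\in V$. By Lemma 2.1, every open segment in $P$ with direction $v$ has an open subsegment that is a chain or an antichain. An antichain is excluded, and by (6) a chain increases in direction $v$. Hence each line with direction $v$ contains only finitely many $z\in P$ for which $(z,v)$ has no good $\varepsilon$. The set of all such pairs $(z,v)$ therefore has dimension less than $2n$.

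By definable choice and cell decomposition, there is a definable open $U\subseteq P\times V$, with complement of dimension less than $2n$, on which a good $\varepsilon(z,v)$ can be chosen continuously. Put
$$W=\bigl\{z\in P:\dim\{v\in V:(z,v)\notin U\}<n\bigr\}.$$
Then $\dim(P\setminus W)<n$.

**At points of $W$, every direction in $V$ is increasing.** Let $z\in W$ and $v\in V$. The set of $v'$ with $v',v-v'\in V$ is nonempty and open. So we can write $v=v'+v''$ with $(z,v'),(z,v'')\in U$. For small $t>0$, openness and continuity give $(z\pm tv',v'')\in U$ and $\varepsilon(z\pm tv',v'')>t$. Therefore
$$z-tv\ \sqsubset\ z-tv'\ \sqsubset\ z\ \sqsubset\ z+tv'\ \sqsubset\ z+tv.$$
By Lemma 7.1, it follows that $x\sqsubset y$ whenever $x_1<y_1$ and the segment from $x$ to $y$ lies in $W$.

**Conclusion.** It suffices to bound the width of an open cell $W'\subseteq W$. Let $x,y\in W'$ with $x_1<y_1$. The cell is definably homeomorphic to a box by a map preserving the first coordinate. So there is a continuous definable path $\gamma:[x_1,y_1]\to W'$ from $x$ to $y$ with $\gamma(s)_1=s$. For $t$ close to $s$, the segment between $\gamma(s)$ and $\gamma(t)$ lies in $W'$. Lemma 7.1 applies again and gives $x\sqsubset y$.

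Every antichain in $W'$ thus lies in a single fibre $\{x\in W':x_1=s\}$. Each fibre has finite width by induction, and saturation bounds these widths uniformly. So $W'$ has finite width. ∎

## 8. Limits of the results

**Example 8.1: Theorem D needs density.** In $(\mathbb Z,<)$, put $x\sqsubset y$ if $y\ge x+2$. This definable poset has width two. Every infinite definable subset of $\mathbb Z$ contains two consecutive integers. So every definable chain is finite.

**Example 8.2: Theorem E fails in some o-minimal structures.** In $(\mathbb Q,<)$, the product order on $\mathbb Q^2$ has infinite width. By quantifier elimination, every infinite definable subset contains a horizontal, vertical or diagonal segment. So every definable antichain is finite.

**Example 8.3: finite data do not suffice in dimension two.** Over the real field, Kocsis's classification leaves countably many definable isomorphism types of bounded distributive lattices of dimension one. In dimension two there are continuum many. For $0<\lambda<1$, let
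$$L_\lambda=\{(x,y)\in[0,1]^2:\lambda x\le y\le x\}.$$
Its nonzero join-irreducibles form two branches, $(t,t)$ and $(t,\lambda t)$ for $0<t\le1$. Send each of them to the largest element below it on the other branch. Doing this twice replaces $t$ by $\lambda t$.

Let $\varphi:L_\lambda\to L_\mu$ be a semialgebraic isomorphism. It preserves join-irreducibles and infima. By o-minimality, near $0$ it carries each branch into a single branch. The two target branches are different, because there are incomparable join-irreducibles arbitrarily close to $0$. So near $0$, the map $\varphi$ commutes with the operation above.

Let $h(t)$ be the first coordinate of $\varphi(t,t)$. Then $h(\lambda t)=\mu h(t)$ for small $t$. Since $h$ is positive and semialgebraic, $h(t)\sim ct^r$ as $t\to0^+$, with $c>0$ and $r\in\mathbb Q$. Hence $\mu=\lambda^r$. Each definable isomorphism class therefore contains only countably many of the $L_\lambda$.

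## References

1. K. A. Baker and A. F. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975), 165–174.
2. R. Carroy, B. D. Miller and Z. Vidnyánszky, *On the existence of small antichains for definable quasi-orders*, J. Math. Log. 21 (2021), 2150005; arXiv:2002.06433.
3. R. P. Dilworth, *A decomposition theorem for partially ordered sets*, Ann. of Math. 51 (1950), 161–166.
4. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
5. L. Harrington, D. Marker and S. Shelah, *Borel orderings*, Trans. Amer. Math. Soc. 310 (1988), 293–302.
6. Z. A. Kocsis, *Distributive lattices in o-minimal structures*, arXiv preprint, June 2026.
7. J. Ramakrishnan, *Definable linear orders definably embed into lexicographic orders in o-minimal structures*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1003.5400.
8. J. Ramakrishnan and C. Steinhorn, *Definably extending partial orders in totally ordered structures*, Math. Log. Q. 60 (2014).
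9. J. H. Schmerl, *Partially ordered sets and the independence property*, J. Symbolic Logic 54 (1989).
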